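\documentclass[10pt]{article}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[utf8]{inputenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{A short proof that general penny graphs have density at most 19/8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof that the minimum distance among $n$ points in the plane, no three of them collinear, is attained by at most $19n/8$ pairs. This implies the bound $43n/18$ of Sagdeev.
\end{abstract}

\section{Introduction}

Euler's formula shows that a planar graph on $n\ge 3$ vertices has at most $3n-6$ edges. The count becomes more delicate once the drawing has to satisfy metric conditions. Take a finite set of points in the plane with all pairwise distances at least $1$, and join two of them whenever their distance is exactly $1$. The result is called a \textit{penny graph}. Harborth~\cite{Har} solved the extremal problem for these graphs in 1974.

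\begin{Theorem}[Harborth]
The largest possible number of edges of an $n$-vertex penny graph is $\lfloor 3n-\sqrt{12n-3}\rfloor$.
\end{Theorem}

Lavoll\'ee and Swanepoel~\cite{LS} later extended this to all plane graphs drawn with unit segments. The maximum is attained by pieces of the triangular lattice, whose vertices lie on few lines. Brass asked~\cite[Section~5.7, Problem~1]{BMP} what happens if the vertices are in \textit{general position}, meaning that no three are collinear. T\'oth~\cite{Toth} constructed such graphs with $37n/16-O(\sqrt n)$ edges and proved the upper bound $17n/7$. To our knowledge, the best upper bound so far is due to Sagdeev~\cite{Sag}.

\begin{Theorem}[Sagdeev] \label{tS}
If the $n$ vertices of a penny graph are in general position, then it has at most $43n/18=2.388\ldots n$ edges.
\end{Theorem}

Sagdeev's proof uses the discharging method and rests on a case analysis of the second neighborhood of a vertex of degree $4$. This analysis excludes a $13$-point and a $19$-point configuration by deforming them, the latter with the help of a computer. We also use discharging, but we keep the accounts by groups of adjacent triangles. This makes the whole analysis unnecessary, and it gives a better constant.

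\begin{Theorem} \label{tmain}
If the $n$ vertices of a penny graph are in general position, then it has at most $19n/8=2.375n$ edges.
\end{Theorem}

For other variants of the problem, see \cite{Epp,GPST} on triangle-free graphs and \cite{SS} on the hyperbolic plane.

\vspace{2mm}

\noindent
{\bf Proof outline.} All degrees are at most $5$, and we show that at most three quarters of the vertices have degree $5$. In Section~\ref{s2}, we split the edges into clusters, each of which is a single edge, a triangle, or two adjacent triangles. A cluster with only vertices of degree $5$ turns out to be surrounded by rhombi, and general position restricts the outer vertices of these rhombi. In Section~\ref{s3}, vertices of smaller degree supply charge, and each vertex of degree $5$ obtains two units from each of its clusters. Clusters with no vertex of smaller degree collect this charge through their rhombi.

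\section{Structure of the clusters} \label{s2}

The geometric ideas in this section come from \cite[Section~2]{Sag}, where most of them are traced back to~\cite{Toth}. Lemmas~\ref{l_three} and~\ref{l_gaps} are essentially Lemmas~3 and~2 of~\cite{Sag}, and Lemma~\ref{l_full} merges the angle counts of Lemmas~4--6 there. The collinear triple in Lemma~\ref{l_far} is the one used in Lemma~7 and Proposition~4 of~\cite{Sag}. We prove everything we need.

Fix a penny graph with vertices in general position. A \textit{corner} at a vertex is the angle between two cyclically consecutive edges at it. Since all distances are at least $1$, every corner is at least $\pi/3$, and the corners equal to $\pi/3$ are precisely the angles of the triangles of the graph. We call all other corners \textit{gaps}.

\begin{Lemma} \label{l_three}
All degrees are at most $5$, and each triangle shares a side with at most one other triangle.
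\end{Lemma}
\begin{proof}
If either statement fails, then some vertex has three consecutive corners equal to $\pi/3$. This vertex is the midpoint of two of its neighbors, a contradiction.
\end{proof}

Hence the edge set splits into \textit{clusters} of three kinds:
\begin{itemize}
\item a \textit{free edge}, which lies in no triangle;
\item a triangle that shares no side with another triangle;
\item a \textit{diamond}, formed by two triangles with a common side. The ends of this side are the \textit{spine vertices} of the diamond, and its other two vertices are the \textit{tips}.
\end{itemize}
The edges of one cluster at one vertex form a \textit{fan}. A fan consists of one, two, or three consecutive edges, with corners $\pi/3$ between them, and consecutive fans at a vertex are separated by a gap.

We call a vertex \textit{high} if its degree is $5$, and \textit{low} otherwise. A high vertex has at least two fans. If it has exactly two, then their sizes are $3$ and $2$, and we call it a \textit{hub}. In particular, no edge at a hub is free. Any other high vertex either has fans of sizes $2,2,1$ or has at least two free edges.

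\begin{Lemma} \label{l_gaps}
Suppose that the corners $\alpha=\angle BAA'$ and $\beta=\angle ABB'$, adjacent to an edge $AB$ on the same side of it, are both gaps. Then $\alpha+\beta\ge\pi$. If equality holds, then $ABB'A'$ is a rhombus formed by four edges, and its four angles are gaps smaller than $2\pi/3$.
\end{Lemma}
\begin{proof}
Assume that $\alpha+\beta\le\pi$, so that $\pi/3<\alpha,\beta<2\pi/3$. In complex coordinates, we may take $A=0$, $B=1$, $A'=e^{i\alpha}$, and $B'=1-e^{-i\beta}$. Then
\[
B'-A'=1-re^{i\theta}, \quad\mbox{where}\quad r=2\cos\frac{\alpha+\beta}{2}\in[0,1) \quad\mbox{and}\quad \theta=\frac{\alpha-\beta}{2}\in\Big(-\frac{\pi}{6},\frac{\pi}{6}\Big).
\]
As $r<1$, the vertices $A'$ and $B'$ are distinct, and so $1\le|A'B'|^2=1-r(2\cos\theta-r)$. Since $2\cos\theta>r$, this forces $r=0$. Thus $\alpha+\beta=\pi$ and $B'-A'=1$, which gives the rhombus. Its angles equal $\alpha$ and $\beta$. They are too small to be split by another edge, so they are gaps.
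\end{proof}

Call a cluster \textit{full} if all its vertices are high. The \textit{sides} of a cluster are the edges on its boundary.

\begin{Lemma} \label{l_full}
No free edge is full. Every vertex of a full cluster is a hub, and a rhombus as in Lemma~\ref{l_gaps} is attached from the outside to each side of the cluster.
\end{Lemma}
\begin{proof}
View a full cluster $K$ as a $k$-gon, where $k\in\{2,3,4\}$ and a free edge is traversed once in each direction. At each vertex of $K$, the fan of $K$ is bounded by two distinct gaps. Let $S$ be the sum of these $2k$ gaps.

Pairing the gaps along the sides of $K$, we get $S\ge k\pi$ from Lemma~\ref{l_gaps}. Now pair them at the vertices. Each vertex has three further corners, so its two gaps sum to at most $\pi$, with equality only if it has no other gap, that is, only if it is a hub. Hence $S\le k\pi$, and equality holds at every side and every vertex. Finally, $k\neq2$ because a hub has no free edge.
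\end{proof}

We call the rhombi attached to full clusters \textit{tiles}, see Figure~\ref{F1}. The two vertices of a tile that belong to its cluster are \textit{near}. The other two are \textit{far}, and the edge between them is the \textit{far side} of the tile.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.05, line join=round]
\begin{scope}
\coordinate (X) at (0,0); \coordinate (Y) at (-0.766,-0.643); \coordinate (Z) at (-0.940,0.342);
\coordinate (X1) at (0.5,0.866); \coordinate (X2) at (1,0); \coordinate (X3) at (0.5,-0.866);
\coordinate (Y1) at (-0.266,-1.509); \coordinate (Y2) at (-1.266,-1.509); \coordinate (Y3) at (-1.766,-0.643);
\coordinate (Z1) at (-1.940,0.342); \coordinate (Z2) at (-1.440,1.208); \coordinate (Z3) at (-0.440,1.208);
\filldraw[fill=black!10] (X)--(X3)--(Y1)--(Y)--cycle;
\filldraw[fill=black!10] (Y)--(Y3)--(Z1)--(Z)--cycle;
\filldraw[fill=black!10] (Z)--(Z3)--(X1)--(X)--cycle;
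\filldraw[fill=black!40] (X)--(Y)--(Z)--cycle;
\draw (X1)--(X2)--(X3) (Y1)--(Y2)--(Y3) (Z1)--(Z2)--(Z3) (X)--(X2) (Y)--(Y2) (Z)--(Z2);
\draw[line width=1.8pt] (X3)--(Y1) (Y3)--(Z1) (Z3)--(X1);
\foreach \p in {X,Y,Z,X1,X2,X3,Y1,Y2,Y3,Z1,Z2,Z3} \fill (\p) circle (1.8pt);
\end{scope}
\begin{scope}[xshift=4.5cm]
\coordinate (L) at (0,0); \coordinate (R) at (1,0); \coordinate (U) at (0.5,0.866); \coordinate (D) at (0.5,-0.866);
\coordinate (L1) at (-0.766,-0.643); \coordinate (L2) at (-0.940,0.342);
\coordinate (U1) at (-0.440,1.208); \coordinate (U2) at (0.326,1.851); \coordinate (U3) at (1.266,1.509);
\coordinate (R1) at (1.766,0.643); \coordinate (R2) at (1.940,-0.342);
\coordinate (D1) at (1.440,-1.208); \coordinate (D2) at (0.674,-1.851); \coordinate (D3) at (-0.266,-1.509);
\filldraw[fill=black!10] (L)--(U)--(U1)--(L2)--cycle;
\filldraw[fill=black!10] (U)--(R)--(R1)--(U3)--cycle;
\filldraw[fill=black!10] (R)--(D)--(D1)--(R2)--cycle;
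\filldraw[fill=black!10] (D)--(L)--(L1)--(D3)--cycle;
\filldraw[fill=black!40] (L)--(U)--(R)--(D)--cycle;
\draw (L)--(R) (L1)--(L2) (R1)--(R2) (U1)--(U2)--(U3) (D1)--(D2)--(D3) (U)--(U2) (D)--(D2);
\draw[line width=1.8pt] (L2)--(U1) (U3)--(R1) (R2)--(D1) (D3)--(L1);
\foreach \p in {L,R,U,D,L1,L2,U1,U2,U3,R1,R2,D1,D2,D3} \fill (\p) circle (1.8pt);
\end{scope}
\end{tikzpicture}
\caption{Full clusters (dark), their tiles (light), and the far sides (bold).}
\label{F1}
\end{figure}

\begin{Lemma} \label{l_far}
A far vertex of a tile is never a hub.
\end{Lemma}
\begin{proof}
Let $O$ be a vertex of a full cluster $K$. It is a hub, and both its gaps are angles of tiles of $K$. We have to show that the two far vertices of these tiles adjacent to $O$ are not hubs.

Put $\omega=e^{i\pi/3}$. Choose coordinates so that $O=0$ and its neighbors, in counterclockwise order, are $\omega^{-1},1,\omega$ in one fan and $u,u\omega$ in the other, see Figure~\ref{F2}. We claim that $u$ and $\omega^{-1}$ are not both hubs. Suppose that they are.
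\begin{itemize}
\item Going counterclockwise around $u$, the angle of the tile ends with the edge of direction $\omega$. The fan that starts there has at least two edges, so $u+\omega^2$ is a vertex.
\item Going counterclockwise around $\omega^{-1}$, the angle of the tile ends with the edge of direction $u\omega$. The preceding fan has two edges, since $\omega^{-1}$ is a tip of the diamond $0,\omega^{-1},1,\omega$. So the next fan has three edges, of directions $u\omega$, $u\omega^2$, and $u\omega^3=-u$. Thus $\omega^{-1}-u$ is a vertex.
\end{itemize}
However, $\omega^{-1}-u=-(u+\omega^2)\ne0$, so $O$ is the midpoint of two other vertices. This contradiction proves the claim. By reflection, $u\omega$ and $\omega$ are not both hubs either.

One of the pairs $\{\omega^{-1},\omega\}$ and $\{u,u\omega\}$ lies in $K$ and therefore consists of hubs. So the other pair contains no hub, and this is the pair of far vertices in question.
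\end{proof}

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.35, line join=round, font=\small]
\coordinate (O) at (0,0); \coordinate (M) at (1,0); \coordinate (U) at (0.5,0.866); \coordinate (P) at (0.5,-0.866);
\coordinate (Q) at (-0.940,0.342); \coordinate (V) at (-0.766,-0.643);
\coordinate (Q1) at (-0.440,1.208); \coordinate (Q2) at (-1.440,1.208);
\coordinate (P1) at (-0.266,-1.509); \coordinate (P2) at (0.674,-1.851); \coordinate (P3) at (1.440,-1.208);
\filldraw[fill=black!10] (O)--(U)--(Q1)--(Q)--cycle;
\filldraw[fill=black!10] (O)--(V)--(P1)--(P)--cycle;
\draw (P)--(M)--(U) (O)--(M) (Q)--(V) (Q)--(Q2)--(Q1) (P1)--(P2)--(P3)--(P)--(P2);
\draw[dashed, thick] (Q2)--(P3);
\foreach \p in {O,M,U,P,Q,V,Q1,Q2,P1,P2,P3} \fill (\p) circle (1.4pt);
\node at (-0.03,0.25) {$0$};
\node[right] at (M) {$1$};
\node[above right] at (U) {$\omega$};
\node at (0.14,-0.80) {$\omega^{-1}$};
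\node[left] at (Q) {$u$};
\node[left] at (V) {$u\omega$};
\node[left] at (Q2) {$u+\omega^2$};
\node[right] at (P3) {$\omega^{-1}-u$};
\end{tikzpicture}
\caption{If $u$ and $\omega^{-1}$ are both hubs, then three vertices are collinear.}
\label{F2}
\end{figure}

In particular, the near vertices of a tile can be recognized as its two hubs. Since a rhombus is determined by two adjacent sides, each gap is an angle of at most one tile.

\begin{Lemma} \label{l_once}
No edge is the far side of two tiles.
\end{Lemma}
\begin{proof}
Two tiles with a common far side $AB$ lie on opposite sides of it, so $AB$ is free. Consider the two edges joining $A$ to near vertices of these tiles. Neither is free, as near vertices are hubs. The angle between them that avoids $AB$ exceeds $2\pi-2\cdot 2\pi/3=2\pi/3$, so they belong to different fans. Thus $\deg(A)\ge1+2+2=5$, and likewise $\deg(B)\ge5$. Then $AB$ is a full free edge, contrary to Lemma~\ref{l_full}.
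\end{proof}

\section{Discharging: proof of Theorem~\ref{tmain}} \label{s3}

Let $h$ and $\ell$ be the numbers of high and low vertices. To begin with, every vertex receives $3$ units of charge for each of its low neighbors. The total is three times the sum of the degrees of the low vertices, which is at most $12\ell$. We move the charge according to two rules.
\begin{enumerate}
\item In each diamond whose only low vertex is a tip, each spine vertex gives $1$ unit to the other tip.
\item Each tile gives $1$ unit to each of its near vertices, and its far vertices pay for this. If exactly one of them is high, then that one pays $2$ units. Otherwise, each pays $1$ unit.
\end{enumerate}

Let $A$ be a high vertex of a cluster $K$. The \textit{income of $A$ from $K$} is the sum of three terms: $3$ units for each edge of $K$ joining $A$ to a low vertex, the net gain of $A$ inside $K$ under Rule~1, and the charge that $A$ receives from the tiles of $K$. The final charge of $A$ is its total income minus its payments as a far vertex.

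\begin{Proposition} \label{p_income}
The income of $A$ from $K$ is at least $2$. It is at least $3$ if the fan of $K$ at $A$ has at most two edges and one of them leads to a low vertex. In particular, it is $3$ if $K$ is a free edge.
\end{Proposition}
\begin{proof}
If an edge of $K$ joins $A$ to a low vertex, then it brings $3$ units. At most $1$ unit is lost under Rule~1, and only if the fan has three edges. By Lemma~\ref{l_full}, this case covers all free edges.

If $K$ is full, then $A$ receives $1$ unit from each of two tiles. In the remaining case, $K$ has a low vertex, but none adjacent to $A$. Then $K$ is a diamond, $A$ is a tip, and the other tip is the only low vertex. So $A$ receives $2$ units under Rule~1.
\end{proof}

\begin{Proposition} \label{p_final}
The final charge is at least $0$ at every low vertex and at least $4$ at every high vertex.
\end{Proposition}
\begin{proof}
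A low vertex pays only for far sides that join it to another low vertex. By Lemma~\ref{l_once}, it thus pays at most $1$ unit per low neighbor, which is covered by its initial charge.

Let $A$ be high. Each tile that $A$ pays for occupies its own gap at $A$. This gap is bounded by the far side and by an edge leading to a hub, and the latter edge is not free. We apply Proposition~\ref{p_income} in three cases.
\begin{itemize}
\item \textit{$A$ is a hub.} Its income is at least $2+2=4$, and it pays nothing by Lemma~\ref{l_far}.
\item \textit{$A$ has at least two free edges.} It has at least three fans, so its income is at least $3+3+2=8$. At most one of its fans is not a free edge, and only the two gaps next to this fan can hold tiles that $A$ pays for. So $A$ pays at most $4$.
\item \textit{$A$ has fans of sizes $2,2,1$.} Its income is at least $2+2+3=7$. If $A$ pays for a tile in one of the two gaps next to the free edge, then this edge is the far side. By Lemma~\ref{l_once}, these two gaps together cost at most $2$. A tile in the third gap has its far side in a fan of size $2$. If the other end of this side is high, then the tile costs $1$. If it is low, then the tile costs $2$, but the income is at least $2+3+3=8$. Either way, at least $4$ units remain. \qedhere
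\end{itemize}
\end{proof}

Comparing the initial and the final total charge, we get $4h\le12\ell$. As $h+\ell=n$, this means that $h\le3n/4$. Therefore the number $e$ of edges satisfies
\[
2e\le 5h+4\ell=4n+h\le\frac{19}{4}n .
\]
This proves Theorem~\ref{tmain}, and Theorem~\ref{tS} follows because $19/8<43/18$. \qed

\section{Concluding remarks}

\noindent
\textbf{A weaker hypothesis}. General position entered only in the proofs of Lemmas~\ref{l_three} and~\ref{l_far}, and both times the forbidden triple was equally spaced. So the bound $19n/8$ holds for every penny graph in which no vertex is the midpoint of two others.

\vspace{1.5mm}

\noindent
\textbf{The remaining gap}. The optimal constant in Brass's problem lies between T\'oth's $37/16$ and $19/8=38/16$. We have no reason to believe that the upper bound is tight. For instance, a high vertex that is not a hub and pays for no tile ends with at least $7$ units of charge, while only $4$ are needed.

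\begin{thebibliography}{9}

\bibitem{BMP} P.~Brass, W.~Moser, J.~Pach, \textit{Research Problems in Discrete Geometry}, Springer, New York, 2005.

\bibitem{Epp} D.~Eppstein, \textit{Edge bounds and degeneracy of triangle-free penny graphs and squaregraphs}, J. Graph Algorithms Appl. \textbf{22} (2018), 483--499.

\bibitem{GPST} P.~Geh\'er, J.~Pach, K.~Swanepoel, G.~T\'oth, \textit{On the number of edges of restricted matchstick graphs}, arXiv:2506.01589.

\bibitem{Har} H.~Harborth, \textit{L\"osung zu Problem 664A}, Elem. Math. \textbf{29} (1974), 14--15.

\bibitem{LS} J.~Lavoll\'ee, K.~Swanepoel, \textit{A tight bound for the number of edges of matchstick graphs}, Discrete Comput. Geom. \textbf{72} (2024); arXiv:2209.09800.

\bibitem{Sag} A.~Sagdeev, \textit{General penny graphs are at most 43/18-dense}, Combin. Number Theory \textbf{14} (2025), no.~1; arXiv:2402.09131. Statement numbers refer to the arXiv version.

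\bibitem{SS} \'A.~Sagmeister, K.~J.~Swanepoel, \textit{Penny graphs in the hyperbolic plane}, arXiv:2512.24832.

\bibitem{Toth} G.~T\'oth, \textit{The shortest distance among points in general position}, Comput. Geom. \textbf{8} (1997), 33--38.

\end{thebibliography}

\end{document}
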